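\documentclass[10pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nn}[theorem]{}

\newcommand{\simp}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fd}{\mathbb{F}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\wh}{\mathrm{Wh}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hocolim}{hocolim}

\title[Smooth parametrized torsion -- a scanning approach]
{Smooth parametrized torsion \\ a scanning approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the smooth torsion of acyclic and of unipotent
bundles. It rests on a direct proof of the smooth index theorem of Dwyer, Weiss
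and Williams, which uses neither Waldhausen's manifold approach nor the homotopy
type of a cobordism category.
\end{abstract}

\maketitle

\section{Introduction}
\label{INTRO}

\begin{nn}
Reidemeister torsion has been extended to bundles of manifolds in three ways:
through analysis by Bismut and Lott \cite{BL}, through Morse theory by Igusa
\cite{Igusa} and Klein \cite{Klein}, and through homotopy theory by Dwyer, Weiss
and Williams \cite{DWW}. This note concerns the third construction, in the
generality given to it by Badzioch, Dorabia{\l}a and Williams \cite{BDW}.

Let $p\colon E\to B$ be a smooth bundle of compact manifolds. The base and the
fibers $F_b$ may have boundary. Let $\rho$ be a locally constant sheaf of finitely
generated projective $R$-modules on $E$. There is a diagram
$$
\xymatrix@C=4em{
 & B\ar[dl]_{p^{!}}\ar[d]^{p^{A}}\ar[dr]^{c_{\rho}} & \\
Q(E_{+})\ar[r]_{a} & A(E)\ar[r] & K(R)
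}
$$
in which $p^!$ is the Becker-Gottlieb transfer, $p^A$ sends $b$ to the retractive
space $E\sqcup F_b$, and $c_\rho$ sends $b$ to the chain complex
$C_\ast(F_b;\rho)$. Write $\lambda_\rho$ for the composition along the bottom row
and $\wh_\rho(E)$ for its homotopy fiber over $0$. A homotopy in the left
triangle, together with a contraction of $c_\rho$, lifts $p^!$ to $\wh_\rho(E)$.
Such a lift is called the smooth torsion of $p$.

We say that $p$ is \emph{unipotent} over a field $\fd$ if $B$ is connected, with
basepoint $b_0$, and the $\pi_1(B,b_0)$-module $H_\ast(F_{b_0};\fd)$ has a finite
filtration whose quotients are trivial modules. The results of \cite{BDW} can be
collected in the following statement, of which we give a new proof.
\end{nn}

\begin{theorem}
\label{MAIN}
Let $p\colon E\to B$ be a smooth bundle of compact manifolds.
\begin{itemize}
\item[(a)] There are preferred homotopies $a\circ p^!\simeq p^A$ and
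$\lambda_\rho\circ p^!\simeq c_\rho$.
\item[(b)] If $H_\ast(F_b;\rho)=0$ for all $b$, then $p^!$ has a preferred lift
$\tau_\rho(p)\colon B\to\wh_\rho(E)$.
\item[(c)] If $p$ is unipotent over $\fd$, then $p^!$ has a preferred lift to the
homotopy fiber of $\lambda_\fd$ over $H_\ast(F_{b_0};\fd)$, and $p^!-p^!(b_0)$ has
a preferred lift $\tau_\fd(p)\colon B\to \wh_\fd(E)$. For $\fd=\real$ this lift
determines characteristic classes in $H^{4k}(B;\real)$, $k>0$.
\end{itemize}
\end{theorem}

Here ``preferred'' means that we construct specific homotopies and show that, up
to deformation, they do not depend on the auxiliary choices.

\begin{nn}
The difficulty lies in part (a), the smooth index theorem. In \cite{DWW} it is
derived from a theorem on topological manifolds, proved with controlled
$K$-theory. In \cite{BDW} the map $p^A$ is lifted explicitly to a space built from
partitions of manifolds. One then needs Waldhausen's theorem that this space is
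$Q(E_+)$ \cite{WalM1,WalM2}, and also his trace map and a result of Dorabia{\l}a
and Johnson \cite{DJ} in order to recognize the lift as the transfer. The shortest
proof known to us is that of Raptis and Steimle \cite{RS2} (see also \cite{RS1}).
They prove a stronger, bivariant statement by reducing it to disc bundles. The
reduction depends on Genauer's extension \cite{Gen} of the theorem of Galatius,
Madsen, Tillmann and Weiss \cite{GMTW}.

Our argument uses none of these results, and it does not identify the homotopy
type of any space of manifolds. We place the fibers in $\real^N$, dilate them until
they are nearly flat, and look at the unit tube around a fiber through a moving
cubical window. Cutting what is seen along a grid gives a point in the $N$-th
delooping of $A(E)$. If the window is large there is no need to cut through the
tube, and we obtain $p^A$. If the window is small, a linear interpolation deforms
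the visible part of the tube into a unit ball centered at the point of the fiber
nearest to the window. The center of this ball and its position relative to the
window are exactly the data recorded by the transfer. The outside inputs are
Waldhausen's deloopings, Sard's theorem, tubular neighborhoods, and a general fact
on open covers.

Several ideas are borrowed. The moving window is the scanning of Segal \cite{Seg}
and McDuff \cite{McD}. Transverse grids, the proof that they form a contractible
choice, and their use for mapping to deloopings of $A$-theory come from
B\"okstedt and Madsen \cite{BM}; Section \ref{DOMAINS} is a self-contained
variant of their construction. The comparison with discs is in the spirit of
\cite{RS2}, and Ebert \cite{Eb} treats the index of Dirac operators by a related
strategy. Our contribution is the explicit deformation in Proposition \ref{SMALL}
and the observation that, combined with two applications of Proposition
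\ref{LARGE}, it proves (a). The passage from (a) to (b) and (c) follows
\cite{DWW,BDW}. We do not compare our homotopy in (a) with the particular
homotopies produced by the earlier proofs.
\end{nn}

\begin{nn}{\bf Organization of the paper.}
Section \ref{ASSEMBLY} fixes notation for $A$-theory. In \S\ref{DOMAINS} we define
the index of a family of domains in a cube, and in \S\ref{TRANSFER} we use it to
compare $p^A$ with the transfer. Part (a) of Theorem \ref{MAIN} is completed in
\S\ref{LINEARIZATION}. The torsion is constructed in \S\ref{TORSION} and the
cohomology classes in \S\ref{CLASSES}.
\end{nn}

\section{The assembly map}
\label{ASSEMBLY}

For a space $Y$ let $\simp(Y)$ be the category of singular simplices
$\sigma\colon\Delta^k\to Y$. There is a natural weak equivalence
$|\simp(Y)|\to Y$. We treat weak equivalences as invertible, since lifting a map
from a CW complex through one is a contractible choice.

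Let $\RR(X)$ be the Waldhausen category of homotopy finitely dominated retractive
spaces over $X$, with closed cofibrations and homotopy equivalences. Applying the
$S_\bullet$-construction $N$ times we get pointed spaces
$$A_N(X)=|wS_\bullet\cdots S_\bullet\RR(X)|,\qquad N\geq 0.$$
The category in multidegree $(n_1,\dots,n_N)$ is trivial if some $n_i=0$, and it
is $w\RR(X)$ if all $n_i=1$. The inclusion of degree one in the last variable
gives a map $A_N(X)\wedge S^1\to A_{N+1}(X)$. Its adjoint is a weak equivalence
for $N\geq 1$ \cite[\S1.5]{Wal}, and $A(X)=\Omega A_1(X)$ is the resulting
infinite loop space. For a pointed map $g\colon Y\to A_N(X)$ we denote by
$\Sigma^k g$ the induced map $Y\wedge S^k\to A_{N+k}(X)$.

For a bundle $p\colon E\to B$ the functor $\sigma\mapsto E\sqcup\sigma^\ast E$
defines $p^A\colon B_+\to A_0(E)$. We use the same name for the resulting map to
$A(E)$. The identity bundle of $E$ gives $\id_E^A\colon E\to A(E)$, and the
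\emph{assembly map} (or unit map) $a\colon Q(E_+)\to A(E)$ is the infinite loop
map extending $\id_E^A$. Thus, if $B\to Q(E_+)$ is adjoint to
$t\colon B_+\wedge S^N\to E_+\wedge S^N$, then its composition with $a$ is adjoint
to $(\Sigma^N\id_E^A)\circ t$.

\section{Domains in a cube}
\label{DOMAINS}

\begin{nn}{\bf Families.}
\label{FAMILY}
Let $J=[-3,3]$ and $N\geq 1$. A \emph{family} over a space $Y$, with labels in
$X$, consists of a continuous function $f\colon Y\times J^N\to[0,2]$ and a
continuous map $\ell\colon W\to X$, where $W=\{f\leq 1\}$. Writing
$f_y=f(y,-)$, we require:
\begin{itemize}
\item[(i)] On the set $\{f<2\}$ the gradient $\nabla f_y(v)$ exists and is
continuous in $(y,v)$. It is nonzero wherever $f=1$.
\item[(ii)] Each $f_y$ is \emph{piecewise smooth} on $\{f_y<2\}$. By this we mean
that there are finitely many smooth functions on open subsets of $\real^N$ such
that, at every point, one of them has the same value and gradient as $f_y$.
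\end{itemize}
We denote the family by $W$ and put $W_y=\{f_y\leq1\}$. Formulas for $f$ will
always be truncated: values above $2$ are replaced by $2$. Functions that are only
piecewise smooth are allowed for the sake of fibers with boundary.
\end{nn}

\begin{nn}{\bf Grids.}
A \emph{grid} is a product $T=T_1\times\dots\times T_N$ of nonempty finite subsets
of $J$. Grids are ordered by inclusion. The hyperplanes $v_i\in T_i$ make the
convex hull $[T]$ a cubical complex. We call $T$ \emph{transverse} at $y$ if for
every $v\in J^N$ with $f_y(v)=1$ there is an $i$ such that
$$v_i\notin T_i\qquad\text{and}\qquad \partial_i f_y(v)\neq 0.$$
Let $Y_T$ be the set of such $y$. It is open, because the condition fails on a
closed subset of $Y\times J^N$ and $J^N$ is compact. If $T'\subseteq T$ then
$Y_T\subseteq Y_{T'}$.
\end{nn}

\begin{lemma}
\label{GRIDS}
Let $W$ be a family over $Y$.
\begin{itemize}
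\item[(1)] The spaces $W_y\cap[T]$ form a fiber bundle over $Y_T$, with local
trivializations that preserve the cells of $[T]$. For $y\in Y_T$ and a subcomplex
$P\subseteq[T]$, the space $W_y\cap P$ is a compact Euclidean neighborhood retract
(ENR).
\item[(2)] For each $y$ the poset of grids transverse at $y$ is contractible.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $y_0\in Y_T$, $g=f_{y_0}$, and $H=[T]\cap g^{-1}(1)$. Near each $v\in H$
the function $g$ has positive derivative along some field $\pm\partial_i$ with
$v_i\notin T_i$. A partition of unity gives a smooth compactly supported vector
field $\xi$ on $\real^N$, tangent to all hyperplanes of the grid, with $\xi g>0$
on $H$. Its flow preserves every cell.

Choose $0<\delta<\frac12$ so that $\xi g>0$ on $D=[T]\cap\{|g-1|\leq\delta\}$. The
flow lines identify $D$ with $H\times[1-\delta,1+\delta]$. For $y$ near $y_0$ we
have $|f_y-g|<\delta$ on $[T]$ and $\xi f_y>0$ on $D$. Hence $W_y$ and $W_{y_0}$
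agree in $[T]\setminus D$, and $W_y$ meets each flow line of $D$ in an initial
segment. This segment ends at an interior point, which depends continuously on $y$
and on the line. Rescaling the segments gives the trivialization. Sliding along
the flow lines retracts the open subset $\{g<1+\delta\}$ of the polyhedron $P$
onto $W_{y_0}\cap P$, so the latter is an ENR.

(2) For $c\in J^N$ put $T\vee c=\prod_i(T_i\cup\{c_i\})$. We claim that if $T$ is
transverse at $y$, then so is $T\vee c$ for almost all $c$. Suppose that the
condition for $T\vee c$ fails at $v$. Let $h$ be one of the functions in
\ref{FAMILY}(ii) which agrees with $f_y$ to first order at $v$. Let $L$ be the
affine subspace through $v$ obtained by fixing the coordinates with $v_i\in T_i$,
and let $\Lambda=\{i\mid v_i=c_i\notin T_i\}$. The gradient of $h|_L$ at $v$ is
nonzero because $T$ is transverse, and it lies in $\real^\Lambda$ because the
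condition for $T\vee c$ fails. So $(c_i)_{i\in\Lambda}$ is a critical value of the
projection to $\real^\Lambda$ of the smooth manifold
$\{h|_L=1,\ d(h|_L)\neq0\}$. There are finitely many triples $(h,L,\Lambda)$, and
Sard's theorem proves the claim.

The same argument with all $T_i$ empty shows that almost every one-point grid is
transverse, so the poset is nonempty. Given a finite subposet, choose one $c$ that
works for all its elements. Then $T\subseteq T\vee c\supseteq\{c\}$ is a
null-homotopy of its inclusion.
\end{proof}

\begin{nn}{\bf Cutting.}
\label{CUT}
For $\sigma\colon\Delta^k\to Y_T$ and a subcomplex $P\subseteq[T]$ set
$$W_\sigma|P=\{(u,v)\in\Delta^k\times P\mid v\in W_{\sigma(u)}\}.$$
By Lemma \ref{GRIDS}(1) this is a compact ENR. In particular it is finitely
dominated, and the inclusions $W_\sigma|P\subseteq W_\sigma|P'$ are cofibrations.
For points $\alpha\leq\beta$ of $T$ let $[\alpha,\beta]=\prod_i[\alpha_i,\beta_i]$,
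and let $\partial_-[\alpha,\beta]$ be the union of its faces $v_i=\alpha_i$. Using
$\ell$ both as the attaching map and as the retraction, define
$$W_\sigma(\alpha,\beta)=X\cup_{W_\sigma|\partial_-[\alpha,\beta]}
W_\sigma|[\alpha,\beta]\ \in\ \RR(X).$$
For $\alpha\leq\alpha'$ and $\beta\leq\beta'$ there is a map
$W_\sigma(\alpha,\beta)\to W_\sigma(\alpha',\beta')$ which fixes $(u,v)$ if
$v_i>\alpha'_i$ for all $i$, and sends it to its label otherwise. These maps are
compatible with composition.

We have $W_\sigma(\alpha,\beta)=X$ if some $\alpha_i=\beta_i$. Dividing a box in
two by a hyperplane of the grid gives a cofibration sequence, with the lower part
as subobject and the upper part as quotient. For fixed $\alpha$, any inclusion
between unions of the spaces $W_\sigma(\alpha,\beta)$ is a cofibration, being a
cobase change of some $W_\sigma|P\subseteq W_\sigma|P'$. These are the conditions
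for $W_\sigma(-,-)$ to be an object of
$$S_T\RR(X):=S_{n_1}\cdots S_{n_N}\RR(X),\qquad n_i=|T_i|-1.$$
By Lemma \ref{GRIDS}(1) a morphism of simplices induces homotopy equivalences on
all $W_\sigma|P$, and hence on all $W_\sigma(\alpha,\beta)$. We obtain functors
$$\simp(Y_T)\to wS_T\RR(X).$$
Since $W_\sigma(\alpha,\beta)$ does not depend on the ambient grid, passage to a
subgrid corresponds strictly to a face operator.
\end{nn}

To assemble these functors we use a standard fact on open covers.

\begin{theorem}[{\cite[Theorem A.3.1]{Lurie}}]
\label{COVER}
Let $T\mapsto U_T$ be an order reversing map from a poset to the open subsets of a
space $Y$. If the poset $\{T\mid y\in U_T\}$ is contractible for each $y\in Y$,
then $\hocolim_T|\simp(U_T)|\to Y$ is a weak equivalence.
\end{theorem}

\begin{nn}{\bf The index.}
\label{INDEX}
Let $\Delta^T$ be the product of the simplices with vertex sets $T_1,\dots,T_N$.
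Form
$$\hat Y=\Big(\coprod_T|\simp(Y_T)|\times\Delta^T\Big)\Big/\sim$$
by identifying, for $T'\subseteq T$, the two copies of
$|\simp(Y_T)|\times\Delta^{T'}$. The functors of \ref{CUT} give a map
$\hat Y\to A_N(X)$. The barycentric subdivision of $\Delta^T$ is the nerve of the
poset of subgrids of $T$, so $\hat Y=\hocolim_T|\simp(Y_T)|$. By Lemma
\ref{GRIDS}(2) and Theorem \ref{COVER} the projection $\hat Y\to Y$ is a weak
equivalence.

We speak of a family over $(Y,Z)$ if $Z\subseteq Y$ is a closed cofibration and
$f=2$ over $Z$. Then the subcomplex $\hat Z\subseteq\hat Y$ is sent to the
basepoint, and we get the \emph{index}
$$\ind W\colon\ Y/Z\xleftarrow{\ \simeq\ }\hat Y/\hat Z\longrightarrow A_N(X).$$
Two properties are immediate from the construction.
\begin{itemize}
\item[(I1)] The index commutes with pullback along maps of pairs. In particular a
family over $(Y,Z)\times[0,1]$ gives a homotopy between the indices of its ends.
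Also, a family over $(Y,Z)$ descends to $(Y/Z,\ast)$ with the same index.
\item[(I2)] Let $Y'_T\subseteq Y_T$ be open sets which again satisfy the
hypotheses of Theorem \ref{COVER}. Then the index can be computed on the
corresponding subcomplexes $(\hat Y',\hat Z')\subseteq(\hat Y,\hat Z)$.
\end{itemize}
\end{nn}

\section{Transfer}
\label{TRANSFER}

\begin{nn}{\bf Wide embeddings.}
Choose a smooth embedding $E\subseteq B\times\real^N$ over $B$, and let $d_b(z)$
be the distance from $z\in\real^N$ to $F_b$. There is an $\epsilon>0$ such that on
the set $\{d_b(z)<\epsilon\}$ the following hold.
\begin{itemize}
\item[(T1)] There is a unique point $\pi_b(z)\in F_b$ nearest to $z$, and it is
continuous in $(b,z)$.
\item[(T2)] The function $d_b^2$ has gradient $2(z-\pi_b(z))$ and is piecewise
smooth.
\item[(T3)] If $z\notin F_b$, the ray from $\pi_b(z)$ through $z$ does not meet
$F_b$ again within distance $\epsilon$ of $\pi_b(z)$.
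\end{itemize}
For closed fibers this is the tubular neighborhood theorem. In general, Taylor's
formula and compactness give a constant $C$ such that, for all $b$ and all
$e,e'\in F_b$, the vector $e'-e$ lies within $C|e'-e|^2$ of the tangent cone of
$F_b$ at $e$. This implies (T1), (T3) and the formula for the gradient whenever
$\epsilon<1/(2C)$ \cite[Theorems 4.8 and 4.18]{Fed}. For small $\epsilon$, the
function $d_b^2$ is smooth near $z$ if $\pi_b(z)\notin\partial F_b$. Otherwise it
agrees to first order at $z$ with the squared distance to $\partial F_b$, which is
smooth. This completes (T2).

Call the embedding \emph{wide} if we can take $\epsilon=20N$. Every embedding
becomes wide after a dilation. Fix a wide embedding and a vector
$r=(r_1,\dots,r_N)$, $r_i\geq1$, such that $|z_i|\leq r_i-1$ for all $(b,z)\in E$.
We write $rx$ for $(r_1x_1,\dots,r_Nx_N)$.

Put $I=[-5,5]$ and $S^N=I^N/\partial I^N$. The Becker-Gottlieb transfer $p^!$ is
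the adjoint of the map
$$t\colon B_+\wedge S^N\to E_+\wedge S^N,\qquad
t(b,x)=e\wedge(rx-e)\quad\text{where } e=\pi_b(rx).$$
The value is understood to be the basepoint if $e$ is undefined or
$rx-e\notin I^N$. It is the basepoint whenever $d_b(rx)\geq5N$ or
$x\in\partial I^N$, so $t$ is well defined and continuous. For closed fibers this
is the definition in \cite{BG}: the collapse onto the Thom space of the vertical
normal bundle, followed by the inclusion of that bundle into the trivial one. For
fibers with boundary it is the usual formula for the transfer in terms of a
fiberwise neighborhood retraction \cite{Dold,DP}.
\end{nn}

\begin{nn}{\bf Scanning.}
Define a family $W(p)$ over $B\times(I^N,\partial I^N)$, with labels in $E$, by
$$f(b,x,v)=d_b(rx+rv)^2,\qquad \ell(b,x,v)=\pi_b(rx+rv).$$
The conditions of \ref{FAMILY} follow from (T1) and (T2). If $|x_i|=5$, then the
$i$-th coordinate of $rx+rv$ has absolute value at least $2r_i$, so $f=2$. Up to
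rescaling and translation, $W(p)_{(b,x)}$ is a part of the unit tube
$\{d_b\leq1\}$ around $F_b$.

For the identity bundle we always use the embedding
$E\times\{0\}\subseteq E\times\real^N$ and $r=(1,\dots,1)$. Thus $W(\id_E)$ is the
family of balls given by $f(e,x,v)=|x+v|^2$ and $\ell(e,x,v)=e$.
\end{nn}

\begin{proposition}
\label{LARGE}
There is a natural homotopy $\ind W(p)\simeq\Sigma^Np^A$.
\end{proposition}

\begin{proof}
Let $G=\{-2,2\}^N$ and put
$$I_{\{-2\}}=[-5,1),\qquad I_{\{2\}}=(-1,5],\qquad I_{\{-2,2\}}=(-1,1).$$
Set $Y'_T=B\times\prod_iI_{T_i}$ for $T\subseteq G$, and $Y'_T=\emptyset$ for all
other grids. Points of $W(p)$ satisfy $|x_i+v_i|\leq1$ for all $i$. Hence over
$Y'_T$ the hyperplanes of $T$ miss $W(p)$, and $T$ is transverse. For each $y$
there is a largest $T$ with $y\in Y'_T$, so (I2) applies.

Identify $\Delta^G$ with $I^N$, letting the vertices $\pm2$ of each factor
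correspond to $\pm5$. The projections $Y'_T\to B$ and the inclusions
$\Delta^T\subseteq\Delta^G$ define a map
$$q\colon\hat Y'\to|\simp(B)|\times I^N.$$
We compare the index with $(\Sigma^Np^A)\circ q$. On the pieces of $\hat Y'$ with
$T\neq G$, which cover $\hat Z'$, both maps are constant because some $T_i$ is a
single point. On $|\simp(Y'_G)|\times\Delta^G$ they are induced by the functors
$$\sigma\mapsto E\sqcup W(p)_\sigma|[G]\qquad\text{and}\qquad
\sigma\mapsto E\sqcup\bar\sigma^\ast E,$$
where $\bar\sigma$ is the projection of $\sigma$ to $B$. Over $Y'_G$ the box $[G]$
contains the whole rescaled tube. The nearest point map is a deformation
retraction of the tube, so it is a natural weak equivalence from the first functor
to the second. This gives a homotopy from the index to $(\Sigma^Np^A)\circ q$,
constant on the pieces with $T\neq G$.

It remains to compare $q$ with the projection $(b,x)\colon\hat Y'\to B\times I^N$.
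They have the same coordinate in $B$. If $x_i=\pm5$ then $T_i=\{\pm2\}$, so the
$i$-th coordinate of $q$ is $\pm5$ as well. The linear homotopy between the two
maps therefore keeps $\hat Z'$ in $B\times\partial I^N$.
\end{proof}

\begin{proposition}
\label{SMALL}
There is a family over $B\times(I^N,\partial I^N)\times[0,1]$ whose ends are
$W(p)$ and $t^\ast W(\id_E)$.
\end{proposition}

\begin{proof}
We concatenate two deformations with parameter $s\in[0,1]$. The first one shrinks
the window. With $r(s)=(1-s)r+s(1,\dots,1)$ it is given by
$$f=d_b(rx+r(s)v)^2,\qquad\ell=\pi_b(rx+r(s)v).$$
This is a family, with $f=2$ for $x\in\partial I^N$, for the same reasons as
$W(p)$.

The second one turns the tube into a ball. Write $z=rx+v$ and $e=\pi_b(rx)$, and
set
$$f=(1-s)\,|z-\pi_b(z)|^2+s\,|z-e|^2,\qquad\ell=\pi_b(rx+(1-s)v).$$
We use these formulas where $d_b(rx)\leq5N$. Since $|v|\leq3N$, we have there
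$$|z-\pi_b(z)|\leq|z-e|\leq8N,$$
and all the nearest points involved are defined. The expression for $f$ is at
least $d_b(z)^2$. Hence $f=2$ if $d_b(rx)=5N$ or $x\in\partial I^N$, and we extend
$f$ by the value $2$ to all remaining $(b,x)$.

By (T1) and (T2) we only need to check that $\nabla f\neq0$ where $f=1$. We have
$$\tfrac12\nabla f=z-\big((1-s)\pi_b(z)+se\big).$$
If this vanishes, then $f=s(1-s)|e-\pi_b(z)|^2$. If moreover $f=1$, then $0<s<1$
and $e\neq\pi_b(z)$, so $z$ is an interior point of the segment from $\pi_b(z)$ to
$e$. This segment has length at most $16N$ and ends in $F_b$, contrary to (T3).

At $s=0$ we have the end of the first deformation. At $s=1$ we have
$f=|(rx-e)+v|^2$ and $\ell=e$, which is $t^\ast W(\id_E)$.
\end{proof}

\begin{theorem}
\label{INDEXTHM}
A wide embedding and a vector $r$ as above determine a homotopy
$p^A\simeq a\circ p^!$.
\end{theorem}

\begin{proof}
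Apply Proposition \ref{LARGE} to $p$, then Proposition \ref{SMALL} together with
(I1), and then Proposition \ref{LARGE} to $\id_E$:
\begin{equation}
\label{CHAIN}
\Sigma^Np^A\ \simeq\ \ind W(p)\ \simeq\ (\ind W(\id_E))\circ t\ \simeq\
(\Sigma^N\id_E^A)\circ t.
\end{equation}
The two ends are adjoint to $p^A$ and to $a\circ p^!$.
\end{proof}

For the torsion to be an invariant of $p$ we need the following complement.

\begin{proposition}
\label{CHOICES}
Up to deformation, the pair consisting of $p^!$ and the homotopy of Theorem
\ref{INDEXTHM} does not depend on $N$, on the embedding, or on $r$.
\end{proposition}

\begin{proof}
The construction works unchanged if $r$ depends continuously on $b$. So, for fixed
$N$, a smooth path of wide embeddings together with a path of vectors $r$ gives a
deformation, by applying the construction to $p\times\id_{[0,1]}$. The admissible
vectors $r$ form a convex set.

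Next suppose that an embedding is wide both in $\real^N$ and, as an embedding in
$\real^N\times\{0\}$, in $\real^{N+1}$. Use the vectors $r$ and $(r,1)$. On passing
to $N+1$ the map $t$ becomes $t\wedge S^1$. Each family $W=(f,\ell)$ used above,
over a space $Y$ say, becomes the family $W'$ over $Y\times I$ with function
$$f(y,v)+(x'+v')^2\qquad(x'\in I,\ v'\in J)$$
and labels $\ell(y,v)$.

For $T'\subseteq\{-2,2\}$ the grid $T\times T'$ is transverse to $W'$ over
$Y_T\times I_{T'}$. Indeed, on $W'$ we have $v'\notin T'$. At level $1$ either the
last partial derivative is nonzero, or $f(y,v)=1$ and the transversality of $T$
applies. By (I2) we may compute $\ind W'$ with these grids and open sets only.
Over $Y_T\times I_{\{-2,2\}}$, forgetting $v'$ is a natural weak equivalence from
the pieces of $W'$ to those of $W$, with homotopy inverse $v'=-x'$. The proof of
Proposition \ref{LARGE}, carried out in the last coordinate with this equivalence,
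now gives a homotopy
$$\ind W'\simeq\Sigma\ind W$$
which is natural in $Y$. Taking for $W$ the family of Proposition \ref{SMALL}, we
see that it carries the middle homotopy of \eqref{CHAIN} for $N+1$ to the
suspension of the one for $N$.

For $W=W(p)$, follow this homotopy by the suspension of the homotopy of
Proposition \ref{LARGE}. The result is equivalent to the homotopy of Proposition
\ref{LARGE} for $N+1$. To see this, restrict both to the subgrids of
$\{-2,2\}^{N+1}$. The former forgets $v'$ and then takes nearest points in
$\real^N$, while the latter uses the composite of these two natural
transformations. The former performs the linear homotopy in $x'$ and then in $x$,
while the latter performs the two simultaneously. The same holds for $W(\id_E)$.
Thus \eqref{CHAIN} for $N+1$ deforms to the suspension of \eqref{CHAIN} for $N$.

Finally, let $j$ and $j'$ be any two wide embeddings. After adding zero
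coordinates they have the same target $\real^N$, and in $\real^{2N}$ there are
linear isotopies from $(j,0)$ to $(0,j)$ to $(j',0)$. All these embeddings are
wide if $j$ and $j'$ are first dilated sufficiently, and such a dilation is itself
a path of wide embeddings.
\end{proof}

\begin{remark}
\label{NATURAL}
The construction uses smoothness only along the fibers, and each step commutes
with pullback along a map $B'\to B$. Hence the homotopy is natural in the bundle.
Applied to all the bundles $\sigma^\ast E\to\Delta^k$, with labels in
$\sigma^\ast E$, it gives a path in the homotopy limit of the spaces
$A(\sigma^\ast E)$ over $\sigma\in\simp(B)$. This is the fiberwise form of the
index theorem \cite[Theorem 8.5]{DWW}.
\end{remark}

\section{Linearization}
\label{LINEARIZATION}

Let $K(R)$ be the $K$-theory of the Waldhausen category of homotopy finitely
dominated chain complexes of projective $R$-modules. The relative singular chain
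functor $Y\mapsto C_\ast(Y,E;\rho)$ on $\RR(E)$ preserves the zero object, weak
equivalences and homotopy pushouts, and so induces the usual infinite loop map
$A(E)\to K(R)$. Its composition with $a$ is $\lambda_\rho$. Its composition with
$p^A$ is the map $c_\rho$ given by the functor
$$\sigma\mapsto C_\ast(E\sqcup\sigma^\ast E,E;\rho)=C_\ast(\sigma^\ast E;\rho).$$
Theorem \ref{INDEXTHM} and Proposition \ref{CHOICES} therefore yield a preferred
homotopy $\lambda_\rho\circ p^!\simeq c_\rho$. This proves Theorem \ref{MAIN}(a).

\section{Smooth torsion}
\label{TORSION}

It remains to contract $c_\rho$. This step is algebraic, and we follow
\cite[Proposition 6.6]{DWW} and \cite[\S6]{BDW}.

\begin{nn}{\bf Acyclic bundles.}
\label{ACYCLIC}
Suppose that $H_\ast(F_b;\rho)=0$ for all $b$. Then
$C_\ast(\sigma^\ast E;\rho)\to0$ is a natural weak equivalence, so it gives a
null-homotopy of $c_\rho$, and hence one of $\lambda_\rho\circ p^!$. The map $p^!$
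together with this null-homotopy is the lift $\tau_\rho(p)\colon B\to\wh_\rho(E)$
of Theorem \ref{MAIN}(b).
\end{nn}

\begin{nn}{\bf Unipotent bundles.}
\label{UNIPOTENT}
Let $p$ be unipotent over $\fd$, with fibers of dimension $n$, and let $\rho$ be
the constant sheaf $\fd$. Each local system $\sigma\mapsto H_q(\sigma^\ast E;\fd)$
has a filtration $0=V_{q,0}\subseteq\dots\subseteq V_{q,m}$ with constant
quotients. Let $C^{q,j}(\sigma)$ be the subcomplex of $C_\ast(\sigma^\ast E;\fd)$
consisting of all chains of degree greater than $q$ and of the $q$-cycles whose
class lies in $V_{q,j}$. We get a finite filtration, natural in $\sigma$:
$$0\subseteq C^{n,0}\subseteq\dots\subseteq C^{n,m}\subseteq C^{n-1,0}
\subseteq\dots\subseteq C^{0,m}=C_\ast(\sigma^\ast E;\fd).$$
The quotient $C^{q,j}/C^{q,j-1}$ is $V_{q,j}/V_{q,j-1}$ placed in degree $q$, so it
is canonically isomorphic to a constant functor. The other quotients are acyclic.

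By the additivity theorem \cite[Theorem 1.4.2]{Wal}, the map to $K$-theory defined
by a filtered functor is canonically homotopic to the sum of the maps defined by
its quotients, compatibly with refinement. Contracting the acyclic quotients as in
\ref{ACYCLIC}, we deform $c_\fd$ to the constant map at the associated graded of
$H_\ast(F_{b_0};\fd)$. Additivity also joins this point to $H_\ast(F_{b_0};\fd)$.
Call the resulting homotopy $\omega$.

Up to deformation $\omega$ does not depend on the filtration. A refinement only
inserts a homotopy through constant maps, which the last step undoes. So it is
enough to compare composition series. By the proof of the Jordan-H\"older theorem,
any two are related by moves that change a single term. If $V\neq V'$ are two
choices of the term between $U$ and $U'$, then $U'/U=V/U\oplus V'/U$ is constant.
Both series thus refine a filtration with constant quotients, obtained by omitting
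that term.

Together with the homotopy $\lambda_\fd\circ p^!\simeq c_\fd$, the homotopy
$\omega$ lifts $p^!$ to the homotopy fiber of $\lambda_\fd$ over
$H_\ast(F_{b_0};\fd)$. Since $\lambda_\fd$ is an infinite loop map, we may subtract
from this lift its value at $b_0$. We obtain
$\tau_\fd(p)\colon B\to\wh_\fd(E)$, a lift of $p^!-p^!(b_0)$.
\end{nn}

\section{Characteristic classes}
\label{CLASSES}

Let $\mathbf{Wh}$ be the homotopy fiber of the unit map from the sphere spectrum
to the $K$-theory spectrum of $\real$. The augmentations
$C_\ast(\Delta^k;\real)\to\real$ identify the restriction of $\lambda_\real$ to $E$
with the constant map at $\real$. So $\lambda_\real$ factors canonically as
$Q(E_+)\to Q(S^0)\to K(\real)$, and we get a map
$\wh_\real(E)\to\Omega^\infty\mathbf{Wh}$.

Let $k>0$. The stable homotopy groups of spheres are finite in positive degrees,
so the boundary map $K_{4k+1}(\real)\to\pi_{4k}\mathbf{Wh}$ has finite kernel and
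cokernel. The Borel regulator $K_{4k+1}(\real)\to\real$ \cite{Borel} therefore
factors through a unique element of
$$\operatorname{Hom}(\pi_{4k}\mathbf{Wh},\real)=H^{4k}(\mathbf{Wh};\real).$$
This element defines a cohomology class of $\Omega^\infty\mathbf{Wh}$. If $p$ is
unipotent over $\real$, we pull it back along
$$B\xrightarrow{\ \tau_\real(p)\ }\wh_\real(E)\longrightarrow
\Omega^\infty\mathbf{Wh}$$
and obtain a class in $H^{4k}(B;\real)$. By \ref{CHOICES}, \ref{NATURAL} and
\ref{UNIPOTENT} it is independent of the auxiliary choices and natural under
pullback. This completes the proof of Theorem \ref{MAIN}.

\end{document}
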